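\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\title{The sharp Frankel theorem for shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the smallest ball in $\RR^{n+1}$ in which any two shrinking hypersurfaces have to meet. Its radius lies between $\sqrt{2n}$ and $\sqrt{2n}+1$, and the shrinkers may have boundary and arbitrary singularities. In $\RR^3$, the radius cannot be lowered even for complete embedded shrinkers. For every $n\geq 2$, there are complete embedded shrinkers that do not meet in the closed ball of radius $\sqrt{2n}$; this answers a question of Naff and Zhu.
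\end{abstract}

\maketitle

\section{Introduction}

A submanifold $\Sigma^n$ of Euclidean space is a shrinker if $\sqrt{-t}\,\Sigma$ flows by mean curvature for $t<0$. Shrinkers model the singularities of the flow, and they are the critical points of the Gaussian area $F$. Colding and Minicozzi, \cite{CM2}, discovered that two shrinking hypersurfaces cannot avoid each other in a ball whose radius depends only on $n$. We will determine this radius.

Let $g(s)=M(-\frac12,\frac n2,\frac s4)$, where $M$ is Kummer's function, and let $\rho_n>0$ be defined by $g(\rho_n^2)=0$. For example, $\rho_2\approx2.51$. We will see that
\begin{align}\label{e:bounds}
 \sqrt{2n}<\rho_n<\min\,\{\sqrt{2n}+1,\ 2\sqrt n\}\,.
\end{align}
Throughout, $B_R$ is the open ball of radius $R$ about the origin.

\begin{Thm}\label{t:frankel}
If $R\geq\rho_n$ and $\Sigma_1,\Sigma_2$ are the supports of nonzero $F$-stationary $n$-varifolds in $B_R\subset\RR^{n+1}$, then
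\begin{align}
 B_{\rho_n}\cap\Sigma_1\cap\Sigma_2\neq\emptyset\,.
\end{align}
The radius is optimal for every $n$. For each $R<\rho_n$, there are two disjoint smooth embedded shrinking disks in $\overline{B_R}$ with boundary in $\partial B_R$. There are also two integral varifolds, $F$-stationary in all of $\RR^{n+1}$, whose supports meet $B_R$ and are disjoint in $\overline{B_R}$.
\end{Thm}

The theorem covers all shrinkers that are properly immersed in $B_R$, with no condition at $\partial B_R$.

Intersection theorems of this kind go back to Frankel, \cite{F}, for closed minimal hypersurfaces in positive Ricci curvature. For shrinkers, the closed case is in \cite{WW}, noncompact cases are in \cite{IPR}, and varifolds that are $F$-stationary in all of space are treated in \cite[Corollary C.4]{CCMS}. These results do not locate the intersection. The theorem of \cite{CM2} does, for smooth embedded shrinkers and an unspecified radius. The best previous radius is $2\sqrt n$, due to Naff and Zhu, \cite{NZ}, again for smooth embedded shrinkers. Numerical experiments led them to expect that $2\sqrt n$ is sharp for shrinkers with boundary. By \eqref{e:bounds} it is not sharp in any dimension, and $\rho_n/(2\sqrt n)\to1/\sqrt2$.

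The consequences drawn in \cite{CM2} now hold with the radius $\rho_n$:

\begin{Cor}\label{c:conn}
If $R\geq\rho_n$ and $\Sigma$ is the support of a nonzero $F$-stationary $n$-varifold in $B_R\subset\RR^{n+1}$, then $\Sigma$ is connected and meets every cylinder $\Sph^k_{\sqrt{2k}}\times\RR^{n-k}$ inside $B_{\rho_n}$.
\end{Cor}

One could hope for a smaller radius when the shrinkers are complete, smooth and embedded. Naff and Zhu raised the question of whether the radius $\sqrt{2n}$ of the shrinking sphere is then enough. It is enough for $n=1$, where there are only lines and a circle, \cite{AL}. It fails in every other dimension, and in $\RR^3$ completeness gains nothing at all:

\begin{Thm}\label{t:complete}
\begin{enumerate}
\item For every $R<\rho_2$, there is a complete, smooth, properly embedded shrinker $\Sigma\subset\RR^3$ that is disjoint in $\overline{B_R}$ from a plane through the origin. Moreover, for $R>2$, the set $B_R\cap\Sigma$ is disconnected.
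\item For every $n\geq3$, there is a complete, smooth, properly embedded shrinker $\Sigma\subset\RR^{n+1}$ that is disjoint in $\overline{B_{\sqrt{2n}}}$ from the cylinder $\RR^2\times\Sph^{n-2}_{\sqrt{2(n-2)}}$.
\end{enumerate}
\end{Thm}

Thus, the optimal radius for complete smooth embedded shrinkers is exactly $\rho_2$ in $\RR^3$. For $n\geq3$, it lies in the interval $(\sqrt{2n},\rho_n]$, which has length less than one. We do not know whether it equals $\rho_n$ in those dimensions.

The number $\rho_n$ is the radius of the largest stable flat disk. No other shrinker stays stable longer, in any codimension. This is the sharp form of the Bernstein theorem of \cite{CM2}:

\begin{Thm}\label{t:stable}
If $R>\rho_n$, then every nonempty shrinker $\Sigma^n$ that is properly embedded, without boundary, in $B_R\subset\RR^{n+k}$ is Gaussian unstable. An $n$-plane through the origin is stable in $B_{\rho_n}$.
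\end{Thm}

To prove Theorem \ref{t:frankel}, we vary a shortest curve between the shrinkers in a complete conformal metric on a ball. This device comes from Ilmanen, \cite{I}; see also \cite[Appendix C]{CCMS} and \cite{NZ}. The new ingredient is the conformal factor, which is a perturbation of $g(|x|^2)$.

To prove Theorem \ref{t:complete}, we first find singular examples made of three stable pieces that meet along a triple junction with high multiplicities. We then separate the sheets and replace the junction by a saddle tower with many parallel ends. Desingularization by Scherk towers is due to Kapouleas, \cite{Ka}, and Traizet, \cite{T}, and was carried over to shrinkers in \cite{KKM,N}. Saddle towers, with parallel ends allowed, were glued along balanced graphs in flat spaces by Younes and by Chen and Traizet; see \cite{CT}. These theorems do not cover our situation, and we prove the gluing theorem that we need in Section \ref{s:glue}.

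\section{Gaussian area}

With $\vec H=\Delta_\Sigma x$, the shrinker equation is $\vec H=-\frac12x^\perp$. More generally, an $n$-varifold $V$ is $F$-stationary in an open set if
\begin{align}\label{e:stat}
 \int\Big(\operatorname{div}_\Pi X-\tfrac12\langle x,X\rangle\Big)\,\e^{-|x|^2/4}\,dV(x,\Pi)=0
\end{align}
for all $C^1$ vector fields $X$ with compact support in that set. Let $\cL=\Delta_\Sigma-\frac12\nabla_{x^T}$. On a shrinking hypersurface, the second variation operator is $L=\cL+|A|^2+\frac12$; see \cite{CM1}.

\subsection{A radial subsolution}

Write $1-\sqrt{1-y}=\sum_{k\geq1}b_ky^k$, so that $b_k>0$, $b_1=\frac12$ and $\sum b_k=1$. The series and the differential equation for $g$ are
\begin{align}\label{e:g}
 g(s)=1-\sum_{k\geq1}b_k\prod_{j=0}^{k-1}\frac{s}{2n+4j}\,,\qquad 4s\,g''+(2n-s)\,g'+\tfrac12\,g=0\,.
\end{align}
Hence $g'<0$ and $g''\leq g''(0)<0$ on $[0,\infty)$, and $g$ has exactly one positive zero.

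Given a function $u$ on Euclidean space and an $n$-plane $\Pi$, set
\begin{align}
 Q_\Pi(u)=\tr_\Pi\nabla^2u-\tfrac12\langle x,\nabla u\rangle+\tfrac12\,u\,.
\end{align}
On a shrinker, $Q_{T_x\Sigma}(u)=\cL u+\frac12u$.

\begin{Lem}\label{l:Q}
If $x^\perp$ is the part of $x$ orthogonal to $\Pi$, then
\begin{align}\label{e:Q}
 Q_\Pi\big(g(|x|^2)\big)=-4\,g''(|x|^2)\,|x^\perp|^2\geq0\,,\qquad Q_\Pi\big(2n-|x|^2\big)=\tfrac12\big(|x|^2-2n\big)\,.
\end{align}
Moreover, \eqref{e:bounds} holds.
\end{Lem}

\begin{proof}
We have $\tr_\Pi\nabla^2\big(g(|x|^2)\big)=2n\,g'+4g''\,(|x|^2-|x^\perp|^2)$, so the first identity follows from \eqref{e:g}. The second is immediate.

The series shows that $g(2n)>1-\sum b_k=0$ and that $g(4n)<0$. It remains to prove that $\rho_n<R:=\sqrt{2n}+1$. On $\RR^n$, the function $g(|x|^2)$ is a first Dirichlet eigenfunction of $-\cL$ on the ball of radius $\rho_n$, with eigenvalue $\frac12$. It is therefore enough to find a test function on the ball of radius $R$ with Rayleigh quotient below $\frac12$.

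Let $\phi=R^2-|x|^2$, and let brackets denote Gaussian averages over that ball. Integrating $\cL|x|^2=2n-|x|^2$ gives $[|x|^2]\leq2n$. Thus $[|\nabla\phi|^2]\leq8n$ and $[\phi]\geq R^2-2n>\sqrt{8n}$. Since $-\cL\phi=\phi-(R^2-2n)$,
\[
 [\phi^2]=[|\nabla\phi|^2]+(R^2-2n)\,[\phi]>[|\nabla\phi|^2]+8n\geq2\,[|\nabla\phi|^2]\,.\qedhere
\]
\end{proof}

\subsection{Singular shrinkers}

We will use only one property of $F$-stationary varifolds. Call a relatively closed set $K\subset B_R\subset\RR^{n+1}$ a \emph{weak shrinker} if
\begin{align}\label{e:weak}
 \tr_{(\nabla\phi)^\perp}\nabla^2\phi\geq\tfrac12\langle p,\nabla\phi\rangle\quad\text{at }p
\end{align}
whenever $\phi$ is $C^2$, the restriction $\phi|_K$ has a local minimum at $p$, and $\nabla\phi(p)\neq0$. Taking $\phi=|x|^2$ shows that every nonempty weak shrinker meets $\overline{B_{\sqrt{2n}}}$. The next lemma is a form of the maximum principle of White, \cite{W}.

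\begin{Lem}\label{l:weak}
The support $K$ of an $F$-stationary $n$-varifold in $B_R\subset \RR^{n+1}$ is a weak shrinker.
\end{Lem}

\begin{proof}
Suppose that \eqref{e:weak} fails, and normalize so that $\phi(p)=0$. The function $\psi=\phi-\Lambda\phi^2+|x-p|^4$ has a strict local minimum on $K$ at $p$. For $\Lambda$ large, $\tr_\Pi\nabla^2\psi<\frac12\langle x,\nabla\psi\rangle$ for every $n$-plane $\Pi$ at $x=p$, and hence for $x$ near $p$. For small $\delta>0$, cut off $X=(\delta-\psi)_+^2\,\nabla\psi$ to a neighborhood of $p$ without changing it near $K$ there. The integrand in \eqref{e:stat} is then nonpositive on $K$ and negative near $p$. This is a contradiction.
\end{proof}

\section{The sharp Bernstein and Frankel theorems}

\subsection{Stability}

By Section 3 of \cite{CM2}, a Gaussian stable shrinker of any codimension satisfies
\begin{align}\label{e:poin}
 \int_\Sigma w^2\,\e^{-|x|^2/4}\leq2\int_\Sigma|\nabla w|^2\,\e^{-|x|^2/4}
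\end{align}
for all Lipschitz functions $w$ with compact support.

\begin{proof}[Proof of Theorem \ref{t:stable}]
Suppose that $\Sigma$ is stable, and let $u=g(|x|^2)$ and $w=\max\{u,0\}$. Then $w$ has compact support. It is not identically zero, since $\cL|x|^2=2n-|x|^2$ forces $\Sigma$ to meet $\overline{B_{\sqrt{2n}}}$. Multiplying $\cL u+\frac12u\geq0$ by $w$ and integrating gives equality in \eqref{e:poin}. Therefore $w$ is a weak solution of $\cL w+\frac12w=0$ on $\Sigma$. By the strong maximum principle, $w$ is positive on an entire component of $\Sigma$. That component is compact, and its indicator function violates \eqref{e:poin}.

On an $n$-plane, the second variation operator acts on each normal component as $\cL+\frac12$. This operator has the positive solution $u$ in $B_{\rho_n}$, so the plane is stable there.
\end{proof}

\subsection{A shortest curve between two shrinkers}

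\begin{Pro}\label{p:curve}
Let $K_1,K_2\subset B_R$ be weak shrinkers, and let $u$ be smooth and positive on an open set $\Omega\subset B_R$. Suppose that $\gamma:[0,l]\to\Omega$, with $l>0$, is parametrized by Euclidean arclength and minimizes $\int u^{-1}\,ds$ among curves in $\Omega$ from $K_1$ to $K_2$. If $T=\gamma'$, then
\begin{align}\label{e:curve}
 \int_0^l u^{-2}\,Q_{T^\perp}(u)\,ds\leq0\,.
\end{align}
\end{Pro}

\begin{proof}
Let $p=\gamma(0)$ and $q=\gamma(l)$. The geodesic equation is
\begin{align}\label{e:geo}
 (T/u)'=-u^{-2}\,\nabla u\,,\qquad\text{equivalently}\qquad T'=-u^{-1}\,(\nabla u)^\perp\,.
\end{align}
Let $E_1,\dots,E_n$ be an orthonormal normal frame along $\gamma$ that is parallel in the normal bundle. Then $E_a'=(u_a/u)\,T$, where $u_a=\langle\nabla u,E_a\rangle$.

Choose smooth vector fields $V_{v,w}$ along $\gamma$, linear in $(v,w)\in\RR^{n+1}\times\RR^{n+1}$, so that $V_{v,w}(0)=v$, $V_{v,w}(l)=w$, and $V_{v,w}=E_a$ when $(v,w)=\hat E_a:=(E_a(0),E_a(l))$. Define $\Phi(p+v,q+w)$ to be the integral of $u^{-1}$ over the curve $\gamma+V_{v,w}$. Then $\Phi$ is smooth near $(p,q)$, and its restriction to $K_1\times K_2$ has a local minimum there. At $(p,q)$,
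\[
 D_1\Phi=-T(0)/u(p)\,,\qquad D_2\Phi=T(l)/u(q)\,,
\]
and the Hessian $\mathsf A$ of $\Phi$ satisfies
\begin{align}\label{e:hess}
 \mathsf A(\hat E_a,\hat E_a)=\int_0^l\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}\ \frac{1+\lambda\,u_a/u}{u(\gamma+\lambda E_a)}\,ds=-\int_0^l\frac{\nabla^2u(E_a,E_a)}{u^2}\,ds\,.
\end{align}

Apply the theorem on sums, \cite[Theorem 3.2]{CIL}, to the zero functions on the locally compact sets $K_1$ and $K_2$. For each $\eta>0$, it gives symmetric matrices $X_1,X_2$ with $X_1\oplus X_2\leq\mathsf A+\eta\mathsf A^2$ and the following property. The pair $(D_i\Phi,X_i)$ is a limit of gradients and Hessians of smooth functions, taken at local minima on $K_i$ that converge to $p$ for $i=1$ and to $q$ for $i=2$. Since $D_i\Phi\neq0$, inequality \eqref{e:weak} passes to the limit. Adding the two resulting inequalities and letting $\eta\to0$ gives
\[
 \frac12\left[\frac{\langle\gamma,T\rangle}{u}\right]_0^l\leq\sum_a\mathsf A(\hat E_a,\hat E_a)=-\int_0^l u^{-2}\,\tr_{T^\perp}\nabla^2u\,ds\,.
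\]
By \eqref{e:geo}, the derivative of $\langle\gamma,T\rangle/u$ is $u^{-2}\,(u-\langle\gamma,\nabla u\rangle)$. This gives \eqref{e:curve}.
\end{proof}

\subsection{Proof of the sharp Frankel theorem}

\begin{proof}[Proof of Theorem \ref{t:frankel}]
We show that any two nonempty weak shrinkers $K_1,K_2$ meet in $B_{\rho_n}$. Suppose not. Fix $R_1\in(\sqrt{2n},\rho_n)$. Fix also $\delta\in(0,R_1-\sqrt{2n})$ that is less than the distance between the compact sets $K_i\cap\overline{B_{R_1}}$. For small $\epsilon>0$, let
\[
 u=g(|x|^2)+\epsilon\,(2n-|x|^2)\,.
\]
This is a decreasing function of $|x|$, and $\Omega=\{u>0\}$ is a ball whose radius lies in $(R_1,\rho_n)$. On $B_{R_1}$, the function $u$ is bounded above and below by positive constants independent of $\epsilon$.

The sets $K_i\cap\overline\Omega$ are a positive distance $\delta_\epsilon$ apart, and both meet $\Omega$. If a curve in $\Omega$ has length at least $2\delta'$ and passes through $x$, then its weighted length is at least $\int_0^{\delta'}(u(x)+Cs)^{-1}ds$. With $\delta'=\delta_\epsilon/2$, this tends to infinity as $u(x)\to0$. Hence minimizing sequences stay in a compact subset of $\Omega$, and there is a curve $\gamma$ as in Proposition \ref{p:curve}.

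Set $y=\langle\gamma,T\rangle$. Since $\nabla u$ is a negative multiple of $x$, equation \eqref{e:geo} gives $y'\geq1$. By Lemma \ref{l:Q},
\[
 Q_{T^\perp}(u)\geq4\,|g''(0)|\,y^2+\tfrac\epsilon2\,(|\gamma|^2-2n)\,.
\]
By \eqref{e:curve}, the curve $\gamma$ must therefore meet $\overline{B_{\sqrt{2n}}}$. It either stays in $B_{R_1}$ or reaches $\partial B_{R_1}$. In both cases it has a subarc of length $\delta$ in $B_{R_1}$, and $\int y^2\geq\delta^3/12$ on this subarc. On the other hand, $|y|\leq\sqrt{2n}$ wherever $|\gamma|\leq\sqrt{2n}$, so that part of $\gamma$ has length at most $2\sqrt{2n}$. The integral in \eqref{e:curve} is thus at least $c\,\delta^3-C\epsilon$, where $c,C>0$ do not depend on $\epsilon$. This is a contradiction for small $\epsilon$.

We turn to optimality. A radial graph over $\RR^n$ is a shrinker when
\[
 \frac{f''}{1+(f')^2}+\Big(\frac{n-1}r-\frac r2\Big)f'+\frac f2=0\,.
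\]
The solutions $f_h$ that are smooth at the origin depend smoothly on $h=f_h(0)$. This follows from the implicit function theorem on a small ball and from ODE theory outside it. As $h\to0$, we have $f_h/h\to g(r^2)$ in $C^1[0,\rho_n+1]$. So for small $h>0$ the first zero $r_h$ of $f_h$ exceeds $R$, and the graph is disjoint from the hyperplane $\RR^n$ in $\overline{B_R}$. This gives the two disks.

The graph meets the hyperplane at an angle $\alpha_h>0$ that is continuous in $h$ and tends to $0$. We can therefore arrange that $\cos\alpha_h=j/m$ is rational. Take the graphs of $\pm f_h$ over $\{r\leq r_h\}$ with multiplicity $m$, and the part $\{r\geq r_h\}$ of the hyperplane with multiplicity $2j$. The conormals cancel along $\{r=r_h\}$, so this integral varifold is $F$-stationary in $\RR^{n+1}$. It is disjoint from the hyperplane in $\overline{B_R}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conn}]
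Being a weak shrinker is a local condition. If $\Sigma$ were the union of two disjoint, nonempty, relatively closed sets, then these would be disjoint weak shrinkers, which we have just ruled out. The cylinders are shrinkers, so the second claim is a special case of Theorem \ref{t:frankel}.
\end{proof}

\section{Tripods}

From now on, $n\geq2$. Write $x=(x',x'')\in\RR^2\times\RR^{n-1}$. Let $r=|x'|$ and $z=|x''|$, and let $\vartheta$ be the polar angle of $x'$. A curve in the $(r,z)$-quadrant generates a hypersurface that is invariant under $O(2)\times O(n-1)$. In this section, we find triple junctions of such curves that give singular versions of the examples in Theorem \ref{t:complete}.

\subsection{Caps, ends and walls}

For a graph $z=f(x')$ or $r=f(\vartheta,x'')$ with unit normal $\nu$, set $\cM f=\langle\vec H+\frac x2,\nu\rangle/\langle\nn,\nu\rangle$, where $\nn=\partial_z$ or $\partial_r$, respectively. This is a quasilinear elliptic operator, and it vanishes exactly on shrinkers. For the first kind of graph,
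\begin{align}\label{e:M}
 \cM f=\Big(\delta_{ab}-\frac{f_af_b}{1+|Df|^2}\Big)f_{ab}-\frac12\,(x'\cdot Df-f)-\frac{n-2}f\,.
\end{align}
Terms with the factor $n-2$ are omitted when $n=2$. For the curves $z=f(r)$ and $r=f(z)$, the equation $\cM f=0$ reads
\begin{align}
 \frac{f''}{1+(f')^2}+\Big(\frac1r-\frac r2\Big)f'+\frac f2-\frac{n-2}f&=0\,,\label{e:ode1}\\
 \frac{f''}{1+(f')^2}+\Big(\frac{n-2}z-\frac z2\Big)f'+\frac f2-\frac1f&=0\,.\label{e:ode3}
\end{align}
Let $\cP$ denote the linearization of $\cM$ at one of these solutions. Note that $\cP1\geq\frac12$.

A \emph{cap} is a solution of \eqref{e:ode1} that is smooth and even at $r=0$. A \emph{wall} is a solution of \eqref{e:ode3} that is smooth and even at $z=0$. Caps and walls depend smoothly on $h=f(0)$. An \emph{end} is a solution of \eqref{e:ode1} for which $f/r$ and $f'$ have a common limit $h$ as $r\to\infty$.

\begin{Lem}\label{l:ends}
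Let $h_0>0$, or let $h_0=0$ and $n=2$. For each $h$ near $h_0$, there is exactly one end with limit $h$. For large $r$, it is given by $f=r\,Z(r^{-2},h)$, where $Z$ is $C^{10}$ near $(0,h_0)$ and $Z(0,h)=h$.
\end{Lem}

\begin{proof}
Set $y=r^{-2}$, $a=f/r$ and $b=f'-f/r$, and use $r^2/2$ as time. Then \eqref{e:ode1} becomes
\[
 \dot y=-2y^2,\qquad \dot a=yb,\qquad \dot b=\big(1+(a+b)^2\big)\Big(\frac b2+y\Big(\frac{n-2}a-a-b\Big)\Big)-yb\,.
\]
The points $(0,a,0)$ are equilibria. The eigenvalues at $(0,h_0,0)$ are $0$, $0$ and $(1+h_0^2)/2$, and the last has eigenvector $\partial_b$. The center-stable manifold theorem (see, e.g., \cite{V}) gives a locally invariant $C^{12}$ graph over the $(y,a)$-plane that contains every forward orbit staying near $(0,h_0,0)$. It contains the equilibria, so it has the form $b=y\,\tilde b(y,a)$. On it, the system reduces to the regular equation $da/dy=-\frac12\tilde b(y,a)$. Let $Z(\cdot,h)$ be the solution with $Z(0,h)=h$.
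\end{proof}

For all three families, set $J=\partial_hf$, so that $\cP J=0$. On an end, $J/r\to1$ and $\cP(r^2)=-\frac12r^2+O(1)$.

\begin{Lem}\label{l:mp}
Let $\cP$ be a linear elliptic operator with continuous coefficients on $\{r\geq r_1\}\subset\RR^2$. Suppose that $\cP(r^2)<0$ for large $r$, and that there is a function $\omega>0$ with $\cP\omega<0$. If $v=O(r)$, $\cP v\geq0$, and $v\leq0$ on $\{r=r_1\}$, then $v\leq0$.
\end{Lem}

\begin{proof}
For $\Lambda$ large, $\tilde\omega=r^2+\Lambda\omega$ satisfies $\cP\tilde\omega<0$. The quotient $v/\tilde\omega$ tends to $0$ at infinity and cannot have a positive interior maximum.
\end{proof}

A \emph{tripod} with vertex $P=(r_P,z_P)$ in the open quadrant consists of three \emph{edges} that start at $P$: a cap $\Gamma_1$ over $[0,r_P]$, an end $\Gamma_2$ over $[r_P,\infty)$ with $h>0$, and a wall $\Gamma_3$ over $[0,z_P]$. We require that
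\begin{itemize}
\item $f>0$ and $J>0$ along each edge, including its endpoints;
\item the edges meet only at $P$, and their unit tangents $e_1,e_2,e_3$ at $P$, pointing into the edges, are pairwise linearly independent.
\end{itemize}
Since $J>0$, each point $P$ near the vertex $P_0$ of a tripod is the vertex of a nearby tripod, with edges $\Gamma_i(P)$ and tangents $e_i(P)$. The tripod at $P_0$ is \emph{balanced} if there are positive even integers $m_1,m_2,m_3$ so that
\begin{align}
 \bF(P)=m_1\,e_1(P)+m_2\,e_2(P)+m_3\,e_3(P)
\end{align}
vanishes at $P_0$. It is \emph{nondegenerate} if, in addition, $D\bF(P_0)$ is invertible. The following theorem will be proven in Section \ref{s:glue}.

\begin{Thm}\label{t:glue}
Given a balanced nondegenerate tripod, for each large integer $N$ there is a complete, smooth, properly embedded shrinker $\Sigma_N\subset\RR^{n+1}$ that is invariant under $D_N\times O(n-1)$, where $D_N\subset O(2)$ is the dihedral group. Each $x\in\Sigma_N$ is within distance $C\,(1+|x|)/N$ of the set generated by the tripod. Away from the vertex, $\Sigma_N$ consists of $m_i$ graphs over each edge $\Gamma_i$.
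\end{Thm}

To find such tripods, define $\beta(P)$ and $\gamma(P)$ by
\begin{align}\label{e:bg}
 e_1+\beta\,e_2+\gamma\,e_3=0\,.
\end{align}

\begin{Lem}\label{l:rat}
Suppose that $\beta,\gamma>0$ at the vertex of a tripod, and that $(\beta,\gamma)$ has invertible differential there. Then there are balanced nondegenerate tripods arbitrarily close to it.
\end{Lem}

\begin{proof}
The map $(\beta,\gamma)$ is a local diffeomorphism, so it takes rational values at some $P_0$ nearby. Choose $m_1$ so that $m_1$, $m_2=m_1\beta(P_0)$ and $m_3=m_1\gamma(P_0)$ are even integers. Then $\bF=m_1(\beta(P_0)-\beta)\,e_2+m_1(\gamma(P_0)-\gamma)\,e_3$.
\end{proof}

\subsection{Tripods near a plane}

\begin{Pro}\label{p:plane}
Let $n=2$ and $2<R<\rho_2$. There is a balanced nondegenerate tripod whose end and wall are disjoint from $\overline{B_R}$ and whose cap meets $B_R$.
\end{Pro}

\begin{proof}
The cap and the end with $h=0$ are both $f\equiv0$, and both families are odd in $h$. At $f\equiv0$, the operator $\cP$ acts on radial functions by
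\[
 \cP w=w''+\kappa\,w'+\tfrac12w\,,\qquad \kappa=\frac1r-\frac r2\,.
\]
For the caps, $J=g(r^2)$ at $h=0$. Let $U$ be the function $J$ for the ends at $h=0$. Since $\cP(r-1)=\frac1r-\frac12<0$ for $r>2$, Lemma \ref{l:mp} shows that $U$ has no zero in $(2,\infty)$. Thus $U>0$ there. Walls have $J(0)=1$, so $J>0$ for small $z$.

Let $r$ range over a compact subinterval of $(R,\rho_2)$, and let $z>0$ be small. It follows that there are a cap, an end and a wall from $P=(r,z)$ with $f>0$ and $J>0$. All three are graphs of small slope, so they meet only at $P$. The end and the wall miss $\overline{B_R}$, and the cap meets $B_R$.

Set $p=\frac{d}{dr}\log g(r^2)$ and $q=U'/U$. The slopes $f'$ of the three edges at $P$ are $C^9$ functions of $(r,z)$ that extend across $z=0$ as odd functions of $z$. Up to $O(z^3)$, they equal $zp$, $zq$ and $z\kappa$, respectively. The last value comes from \eqref{e:ode3} at $z=0$. So $e_1,e_2,e_3$ point in the directions
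\[
 -(1,\,zp+O(z^3))\,,\qquad(1,\,zq+O(z^3))\,,\qquad-(z\kappa+O(z^3),\,1)\,.
\]
As $r\to\rho_2$, we have $p\to-\infty$ while $q$ stays bounded. We restrict $r$ to an interval $(R',\rho_2)$ on which $q-p>0$. Solving \eqref{e:bg} gives
\[
 \gamma=z\,(q-p)+O(z^3)\,,\qquad\beta=1+z^2\,(q-p)^2\,\lambda+O(z^4)\,,\qquad\lambda=-\frac12+\frac{q+\kappa}{q-p}\,,
\]
and these expansions may be differentiated. Hence $\beta,\gamma>0$ for small $z>0$, and
\[
 \det\frac{\partial(\beta,\gamma)}{\partial(r,z)}=z^2\,(q-p)^3\,\lambda'(r)+O(z^4)\,.
\]
Since $\lambda\to-\frac12$ as $r\to\rho_2$, the function $\lambda$ can be constant on $(R',\rho_2)$ only if $q=-\kappa$ there. The equation $q'+q^2+\kappa q+\frac12=0$ would then give $q'=-\frac12$, whereas $-\kappa'>0$. So we can fix $r$ with $\lambda'(r)\neq0$, take $z>0$ small, and apply Lemma \ref{l:rat}.
\end{proof}

\subsection{Tripods near the sphere}

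Let $z_c=\sqrt{2(n-2)}$, so that the cylinder in Theorem \ref{t:complete} is $\{z=z_c\}$.

\begin{Pro}\label{p:sphere}
Let $n\geq3$. There is a balanced nondegenerate tripod whose cap and end lie in $\{z>z_c\}$ and whose wall is disjoint from $\overline{B_{\sqrt{2n}}}$.
\end{Pro}

\begin{proof}
We use polar coordinates $r=\varrho\sin\theta$, $z=\varrho\cos\theta$, with unit vectors $e_\varrho,e_\theta$.

\smallskip
\emph{Step 1: Jacobi fields on the sphere.} On the sphere $\varrho=\sqrt{2n}$, we have $L=\Delta+1$ and $\Delta r^2=4-(1+\frac1n)\,r^2$. Let $\phi_1(\theta)$ and $\phi_3(\theta)$ be the solutions of $L\phi=0$ that are regular and equal to $1$ at $\theta=0$ and at $\theta=\frac\pi2$, respectively.

The function $r^2-\frac{4n}{n+1}$ is an eigenfunction of $-\Delta$ with eigenvalue $1+\frac1n$. So both of its nodal domains have first Dirichlet eigenvalue greater than one. It follows that $\phi_1>0$ on $\{r^2\leq\frac{4n}{n+1}\}$ and $\phi_3>0$ on $\{r^2\geq\frac{4n}{n+1}\}$. Since $L(4-r^2)=r^2/n$, the domain $\{r<2\}$ has first eigenvalue less than one, and $\phi_1$ vanishes somewhere in it.

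Let $\theta_*$ be the first zero of $\phi_1$, and let $P_*=(r_*,z_*)$ be the corresponding point of the sphere. Then $\phi_1'(\theta_*)<0$, and $\phi_3>0$ on $[\theta_*,\frac\pi2]$. Moreover, $\frac{2n}{n-1}\leq\frac{4n}{n+1}<r_*^2<4$, which gives
\begin{align}\label{e:Pstar}
 r_*>\sqrt2\,,\qquad z_c<z_*<\sqrt{n-2}\;r_*\,.
\end{align}

\smallskip
\emph{Step 2: The end.} Write \eqref{e:ode1} as $f''=(1+(f')^2)\,G$, where $G=(\frac r2-\frac1r)f'+\frac{n-2}f-\frac f2$. Solve with $f(r_*)=z_*$ and $f'(r_*)\in[0,z_*/r_*]$. As long as $0\leq f'\leq f/r$, the inequalities $z_c<f<\sqrt{n-2}\;r$ persist. Consequently, $G<0$ where $f'=0$, and $G>0$ where $f'=f/r$. Solutions thus leave the region $0\leq f'\leq f/r$ transversally. The initial slopes that lead out through its two sides form disjoint, nonempty, relatively open sets. Hence some solution satisfies $0<f'<f/r$ for all $r\geq r_*$. For this solution,
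\[
 G'=\Big(\frac r2-\frac1r\Big)\big(1+(f')^2\big)\,G+\Big(\frac1{r^2}-\frac{n-2}{f^2}\Big)f'\,,
\]
and the last term is negative. If $G\leq0$ somewhere, then $G$ is negative and decreasing from there on, and $f'$ becomes negative. So $f$ is convex. Since $f'$ is bounded, $f$ is an end with $h>0$. A direct computation gives
\[
 \cP(f-z_c)=-\frac{2\,(f')^2f''}{(1+(f')^2)^2}-\frac{z_c}2\Big(1-\frac{z_c}f\Big)^2<0\,.
\]
By Lemma \ref{l:mp}, $J$ has no zero in $[r_*,\infty)$, so $J>0$ there. Each $P$ near $P_*$ is therefore the starting point of an end with $J>0$ and $f'>0$, and this end lies in $\{z>z_c\}$.

Write the unit tangent of an end as $\cos\varphi\,e_\varrho+\sin\varphi\,e_\theta$, where $\cos\varphi>0$. Let $\varphi(\theta)$ be the value of $\varphi$ for the end through the point of the sphere with angle $\theta$. We claim that
\begin{align}\label{e:twist}
 \varphi'(\theta_*)\neq0\,.
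\end{align}
With $\log\varrho$ as time, the ends satisfy
\[
 \dot\theta=\tan\varphi\,,\qquad\dot\varphi=\Big(\frac{\varrho^2}2-n\Big)\tan\varphi+m(\theta)\,,\qquad m(\theta)=\cot\theta-(n-2)\tan\theta\,.
\]
Let $(\delta\theta,\delta\varphi)$ be the variation in the family of ends at fixed $\varrho$. Since $J\neq0$, we may assume that $\delta\theta>0$ for all $\varrho\geq\sqrt{2n}$. Because $m'<0$, the linearized system shows that $\delta\varphi$ is strictly decreasing whenever $\delta\varphi\leq0$. If $\delta\varphi$ vanished at $\varrho=\sqrt{2n}$, then eventually $\delta\varphi\leq-c<0$, and $\delta\theta$ would become negative. This proves \eqref{e:twist}.

\smallskip
\emph{Step 3: The cap.} Let $C_\epsilon$ be the cap with $h=\sqrt{2n}-\epsilon$. Up to an angle slightly beyond $\theta_*$, it is given by $\varrho=\sqrt{2n}-\epsilon\,\phi_1(\theta)+O(\epsilon^2)$. For small $\epsilon>0$, it leaves the ball transversally at an angle $\theta_\epsilon=\theta_*+O(\epsilon)$. Let $\phi=\phi_1+O(\epsilon)$ be the normal component of its variation in $h$. Then $L\phi=0$, and $\phi$ has the sign of $J$. We claim that $\phi>0$ on $[0,\theta_\epsilon]$.

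On $C_\epsilon$, the function $u=2n-|x|^2=2\sqrt{2n}\,\epsilon\,\phi_1+O(\epsilon^2)$ satisfies $Lu=(|A|^2-\frac12)\,u$. The trace-free part of $A$ is $O(\epsilon)$, and $|\vec H|=\frac12|x^\perp|=\frac\varrho2+O(\epsilon^2)$. Therefore
\[
 |A|^2-\frac12=\frac{\varrho^2}{4n}-\frac12+O(\epsilon^2)=-\frac u{4n}+O(\epsilon^2)\,.
\]
Green's formula on $\{\theta\leq\theta_\epsilon\}$, with the Gaussian weight, gives
\[
 \int_{\theta=\theta_\epsilon}\phi\,\partial_{\rm out}u=\int_{\theta\leq\theta_\epsilon}\phi\,Lu=-\frac1{4n}\int_{\theta\leq\theta_\epsilon}u^2\,\phi_1+O(\epsilon^3)<0\,.
\]
Since $\partial_{\rm out}u<0$, we get $\phi(\theta_\epsilon)>0$. The claim follows because $\phi$ is $C^1$-close to $\phi_1$, which is positive before $\theta_*$ and has negative derivative at $\theta_*$.

\smallskip
\emph{Step 4: Balancing.} For $(\epsilon,\theta)$ near $(0,\theta_*)$, let $P(\epsilon,\theta)$ be the point of $C_\epsilon$ with angle $\theta$. The wall from this point is given by $\varrho=\sqrt{2n}+\epsilon'\phi_3+O((\epsilon')^2)$, where $\epsilon'=-\epsilon\,\phi_1(\theta)/\phi_3(\theta)+O(\epsilon^2)$. It has $J>0$, and it lies outside $\overline{B_{\sqrt{2n}}}$ whenever $P$ does. The tangents of the cap and the wall at $P$ satisfy $e_3=e_\theta+O(\epsilon)$ and
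\[
 e_1+e_3=-\epsilon\,\lambda(\theta)\,e_\varrho+O(\epsilon^2)\,,\qquad\lambda=\frac{\phi_1\phi_3'-\phi_1'\phi_3}{\sqrt{2n}\,\phi_3}\,,\qquad\lambda(\theta_*)>0\,.
\]
So \eqref{e:bg} defines $C^9$ functions of $(\epsilon,\theta)$ near $(0,\theta_*)$ with
\[
 \beta=\frac{\epsilon\,\lambda}{\cos\varphi}+O(\epsilon^2)\,,\qquad\gamma=1-\epsilon\,\lambda\tan\varphi+O(\epsilon^2)\,,\qquad\det\frac{\partial(\beta,\gamma)}{\partial(\epsilon,\theta)}=-\frac{\epsilon\,\lambda^2\,\varphi'}{\cos\varphi}+O(\epsilon^2)\,.
\]
Fix a small $\epsilon>0$, and then fix $\theta>\theta_\epsilon$ so close to $\theta_\epsilon$ that $\phi>0$ on $[0,\theta]$. Then $\beta,\gamma>0$, and the determinant is nonzero by \eqref{e:twist}. Since $\phi(\theta)\neq0$, the map $(\epsilon,\theta)\mapsto P$ is a local diffeomorphism. The point $P$ is outside the closed ball, and the cap lies in $\{z>z_c\}$ by \eqref{e:Pstar}. Apart from $P$, the cap lies in $\{r<r_P\}$, the end in $\{r>r_P,\,z>z_P\}$, and the wall in $\{r>r_P,\,z<z_P\}$. Thus we have a tripod, and Lemma \ref{l:rat} applies.
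\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complete}]
In part (1), we may assume that $R>2$. The tripod of Proposition \ref{p:plane} is disjoint from the compact set $\overline{B_R}\cap\{z=0\}$. By Theorem \ref{t:glue}, so is $\Sigma_N$ for $N$ large. The sheets over the cap give points of $B_R\cap\Sigma_N$ on both sides of the plane $\{z=0\}$, so $B_R\cap\Sigma_N$ is disconnected. Part (2) follows in the same way from Proposition \ref{p:sphere}, using the compact set $\overline{B_{\sqrt{2n}}}\cap\{z=z_c\}$.
\end{proof}

\section{Desingularizing a tripod}\label{s:glue}

In this section, we prove Theorem \ref{t:glue}. Fix a balanced nondegenerate tripod with vertex $P_0$. Positive constants $c$ and $C$ may depend on the tripod, but not on $N$.

In the $(r,z)$-plane, set
\[
 \bb_1=(-1,0),\quad\bb_2=(1,0),\quad\bb_3=(0,-1),\qquad\nn_1=\nn_2=(0,1),\quad\nn_3=(1,0)\,.
\]
The edge $\Gamma_i(P)$ is a graph in the direction $\nn_i$ over a segment or ray with direction $\bb_i$. Define its initial slope $k_i(P)$ by $e_i=(\bb_i+k_i\nn_i)/\sqrt{1+k_i^2}$.

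\subsection{Saddle towers}

We use the following theorem of Karcher, \cite{K}, which rests on \cite{JS}. See \cite{PT} and \cite[Section 2]{CT} for the version with parallel ends. Take a convex polygon with an even number of sides of length one, where angles equal to $\pi$ are allowed. Assume that it is neither a segment nor a parallelogram. Then there is a properly embedded minimal surface $S\subset\RR^2\times(\RR/2\pi\ZZ)$ of genus zero and finite total curvature with these properties, in coordinates $(Y,t)$:
\begin{itemize}
\item $S$ is invariant under $t\mapsto-t$, and $S\cap\{0<t<\pi\}$ is a disk on which the $t$-component $\nu_3$ of the unit normal $\nu$ does not vanish.
\item $S$ has one end for each side. The end converges exponentially, with all derivatives, to a vertical half-plane that points in the direction of that side.
\end{itemize}

We apply this to the triangle with side vectors $m_i\,e_i(P_0)$, divided into unit segments. To avoid confusion with $\Gamma_2$, we call the ends of $S$ \emph{wings}. There are $m_i$ wings of type $i$. For a large constant $\ell$, a wing $j$ of type $i$ is a graph
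\begin{align}\label{e:wing}
 Y=s\,\bb_i+\big(c_j+k_i(P_0)\,s+\psi_j(s,t)\big)\,\nn_i\,,\qquad s\geq\ell/2\,,
\end{align}
where $c_j$ is a constant and $\psi_j$ and its derivatives are $O(\e^{-cs})$. The \emph{core} is the complement of the sets $\{s>\ell\}$. In weights and in inequalities such as $s\leq\ell'$, we set $s=\ell$ on the core.

\begin{Lem}\label{l:offset}
Distinct wings of the same type have distinct constants $c_j$.
\end{Lem}

\begin{proof}
Otherwise, since $S$ is embedded, the difference $w$ of the two graphs is, say, positive and decays exponentially. It solves a uniformly elliptic equation $\operatorname{div}(a\nabla w)=0$ on the half-cylinder $\{s\geq\ell\}$. By the decay, its flux through $\{s=\ell\}$ is zero. Testing the equation with $\min\{w,\delta\}$, where $0<\delta<\min_{s=\ell}w$, shows that $\nabla w=0$ on $\{w<\delta\}$. This is impossible.
\end{proof}

The next lemma is due to Cos\'in and Ros, \cite{CR}. We include a proof, by their method of conjugate Jacobi fields, to make clear that parallel wings are allowed.

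\begin{Lem}\label{l:kernel}
If $u$ is a bounded solution of $(\Delta_S+|A|^2)\,u=0$ that is even in $t$, then $u=\langle e,\nu\rangle$ for a constant horizontal vector $e$.
\end{Lem}

\begin{proof}
Conformally, $S$ is a punctured sphere, and $\nu$ and $u$ extend smoothly across the punctures. The closure of $S\cap\{0<t<\pi\}$ in this sphere is a closed disk $D$, bounded by the fixed circle of the reflection. Choose conformal coordinates $(a,b)$ on $D$ with $\nu\times\nu_a=\nu_b$ and $\nu\times\nu_b=-\nu_a$. The function $u$ and the components of $\nu$ lie in the kernel of $\Delta+|\nabla\nu|^2$. The functions $u,\nu_1,\nu_2$ satisfy the Neumann condition on $\partial D$, and $\nu_3$ satisfies the Dirichlet condition. Since $\nu_3$ has a sign inside $D$, it spans the Dirichlet kernel.

Because $u\,\Delta\nu=\nu\,\Delta u$, there is a map $\Psi:D\to\RR^3$ with
\[
 \Psi_a=u_b\,\nu-u\,\nu_b\,,\qquad\Psi_b=u\,\nu_a-u_a\,\nu\,.
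\]
Its horizontal part is constant on $\partial D$, and we take this constant to be zero. The function $u^*=\langle\Psi,\nu\rangle$ then vanishes on $\partial D$, and it satisfies
\[
 u^*_a=u_b+\langle\Psi,\nu_a\rangle\,,\qquad u^*_b=-u_a+\langle\Psi,\nu_b\rangle\,,\qquad\Delta u^*=-|\nabla\nu|^2\,u^*\,.
\]
So $u^*$ is a multiple of $\nu_3$. After adding a vertical constant to $\Psi$, we have $u^*=0$. Then $\Psi$ is tangential, $\nu_a\times\Psi=u_a\,\nu$ and $\nu_b\times\Psi=u_b\,\nu$. Also $\nu\times\Psi_a=u\,\nu_a$ and $\nu\times\Psi_b=u\,\nu_b$. Hence $e=u\,\nu-\nu\times\Psi$ is constant, and $u=\langle e,\nu\rangle$. The Neumann condition forces $e$ to be horizontal.
\end{proof}

Fix a smooth vector field $\Xi$ along $S$ that respects the reflection, satisfies $\langle\Xi,\nu\rangle>0$, and equals $\pm\nn_i$ on each wing \eqref{e:wing}. In formulas on a single wing, we reverse signs if necessary so that $\Xi=\nn_i$. When $S$ is displaced by $v\,\Xi$, the linearization of $\langle\vec H,\nu\rangle/\langle\Xi,\nu\rangle$ is
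\begin{align}\label{e:D0}
 \cD_0v=\langle\Xi,\nu\rangle^{-1}\,(\Delta_S+|A|^2)\big(\langle\Xi,\nu\rangle\,v\big)\,.
\end{align}
Let $\chi(s)$ be a smooth cutoff that is $0$ for $s\leq\ell+1$ and $1$ for $s\geq\ell+2$. For $\xi\in\RR^2$, let $\eta_\xi$ vanish on the core, and set
\begin{align}
 \eta_\xi=\chi(s)\,s\;Dk_i(P_0)\,\xi\qquad\text{on the wings of type }i\,.
\end{align}
This describes the tilting of the wings when the vertex moves by $\xi$. On a wing, $\cD_0$ is a constant coefficient operator with only second order terms, plus an operator whose coefficients are $O(\e^{-cs})$. Hence $\cD_0\eta_\xi=O(|\xi|\,\e^{-cs})$.

\subsection{The approximate solution}

Let
\[
 \tau=1/N\,,\qquad P=P_0+\xi\ \text{ with }\ |\xi|\leq\tau^{1/2}\,,\qquad\sigma=\tau\,r_P\,.
\]
Define \emph{tower coordinates} $(Y,t)$ by $(r,z)=P+\sigma Y$ and $\vartheta=\tau t$. In these coordinates,
\begin{align}\label{e:metric}
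 dr^2+dz^2+r^2d\vartheta^2=\sigma^2\big(|dY|^2+(1+\tau Y_1)^2\,dt^2\big)\,.
\end{align}
Shrinkers that are $O(n-1)$-invariant are critical points of area in this metric with the weight $z^{n-2}\e^{-(r^2+z^2)/4}$. Near the vertex, the weight is a smooth positive function of $P$ and $\tau Y$.

Each wing will follow its own edge. For a wing $j$ of type $i$, write $\Gamma_i(P+\sigma c_j\nn_i)$ in tower coordinates as $Y=s\,\bb_i+F_j(s)\,\nn_i$. Let $F_j^0=c_j+k_i(P_0)\,s$. Since $|\xi|^2\leq\tau$, Taylor's theorem gives, for $\ell\leq s\leq3\tau^{-1/2}$,
\begin{align}\label{e:taylor}
 F_j=F_j^0+s\,Dk_i(P_0)\,\xi+O(\tau s^2)\,.
\end{align}
The first derivative of the error is $O(\tau s)$, and the next two are $O(\tau)$.

Let $\tilde\chi$ be a fixed smooth function of $\tau^{1/2}s$ that is $1$ for $s\leq\tau^{-1/2}$ and $0$ for $s\geq2\tau^{-1/2}$. Take $N$ periods of the core of $S$. Continue wing $j$ as the graph of
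\begin{align}\label{e:approx}
 (1-\chi)\,F_j^0+\chi\,F_j+\tilde\chi\,\psi_j
\end{align}
over the whole edge. This generates a smooth complete immersed hypersurface $\Sigma^0\subset\RR^{n+1}$ that is invariant under $D_N\times O(n-1)$. It is an exact shrinker where $s\geq2\tau^{-1/2}$, and there the wings of types $1$ and $3$ close up smoothly. All functions on $\Sigma^0$ will be invariant under the group. In particular, they are even and $2\pi$-periodic in $t$.

Given a function $v$, let $\Sigma^v$ be $\Sigma^0$ displaced by $v\,\Xi$ in tower coordinates. Define
\[
 \cH(v)=\sigma\,\frac{\langle\vec H+\frac x2,\nu\rangle}{\langle\Xi,\nu\rangle}\quad\text{on }\Sigma^v\,,
\]
where $\Xi$ is normalized so that $\nn_i$ is the unit vector $\partial_z$ or $\partial_r$. If a wing of $\Sigma^0$ is the graph of $f$ in the original coordinates, then $\cH(v)=\sigma\,\cM(f+\sigma v)$ on that wing. Write
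\[
 \cH(v)=\cH(0)+\cD v+\cR(v)\,,
\]
where $\cD$ is the linearization at $v=0$. By \eqref{e:metric}, $\cD\to\cD_0$ smoothly on compact subsets of $S$ as $N\to\infty$, uniformly in $\xi$. Finally, set $\zeta_\xi=\tilde\chi\,\cD_0\eta_\xi$. This is linear in $\xi$.

Next we define norms. On the wings, use the coordinates $x'/\sigma$ for types $1$ and $2$, and $(t,x''/\sigma)$ for type $3$. On the core, use a fixed finite atlas of $S$. Let $|v|_k(y)$ be the $C^{k,1/2}$ norm of $v$ on the coordinate ball about $y$ of radius $c\,s(y)$, after that ball is rescaled to unit size. Set
\begin{align}
 \mu=1+\tau s\,,\qquad\|v\|_2=\sup\,\mu^{-1}\,|v|_2\,,\qquad\|w\|_0=\sup\,\mu^{-2}s^{3}\,|w|_0\,.
\end{align}
The weight $\mu$ is comparable to $1+r$. Note that $\mu/s\leq2$ and $\|\zeta_\xi\|_0\leq C\,|\xi|$.

\begin{Lem}\label{l:errors}
For $N$ large, $\|\cH(0)-\zeta_\xi\|_0\leq C\tau$. If $\|v\|_2,\|v'\|_2\leq c$, then
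\begin{align}\label{e:quad}
 \|\cR(v)-\cR(v')\|_0\leq C\,(\|v\|_2+\|v'\|_2)\,\|v-v'\|_2\,.
\end{align}
\end{Lem}

\begin{proof}
We estimate $\cH(0)-\zeta_\xi$ in four regions. Each estimate also holds for first derivatives.

Where $s\leq\ell+2$, the surface is $S$ displaced by $(\eta_\xi+O(\tau))\,\Xi$, and the operator differs from the Euclidean one by $O(\tau)$. So $\cH(0)=\cD_0\eta_\xi+O(\tau)$.

Where $\ell+2\leq s\leq\tau^{-1/2}$, the operator acts on a graph $u(s,t)$ by
\[
 \hat a(P,\tau s,\tau u,\nabla u)\cdot\nabla^2u+\tau\,\hat b(P,\tau s,\tau u,\nabla u)\,.
\]
Here $\hat a$ and $\hat b$ are smooth, and $a=\hat a(P,0,0,\cdot)$ is the coefficient matrix of the Euclidean minimal surface equation. The operator vanishes on $F_j$. Subtracting this equation and using \eqref{e:taylor} gives
\[
 \cH(0)=a(\nabla F_j^0+\nabla\psi_j+\nabla\eta_\xi)\cdot\nabla^2\psi_j+O(\tau s\,\e^{-cs})\,.
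\]
Since $S$ is minimal and $\nabla^2\eta_\xi=0$ here, the first term is $\cD_0\eta_\xi+O(|\xi|^2\e^{-cs})$.

Where $\tau^{-1/2}\leq s\leq2\tau^{-1/2}$, both $\cH(0)$ and $\zeta_\xi$ are $O(\e^{-cs})=O(\tau\,\e^{-cs/2})$. For larger $s$, both vanish. This proves the first claim.

On the core, \eqref{e:quad} is Taylor's theorem. On a wing, write $\cM f=a(x,f,Df)\cdot D^2f+b(x,f,Df)$. With $\nabla=\sigma D$, we have
\[
 \cH(v)=a(x,f+\sigma v,Df+\nabla v)\cdot(\sigma D^2f+\nabla^2v)+\sigma\,b(x,f+\sigma v,Df+\nabla v)\,.
\]
In the scaled H\"older norms,
\[
 \sigma D^2f=O(s^{-1})\,,\qquad\nabla v=O(\mu s^{-1}\|v\|_2)\,,\qquad\nabla^2v=O(\mu s^{-2}\|v\|_2)\,.
\]
Where $r$ is bounded, $a$ and $b$ have bounded derivatives, $\sigma=O(s^{-1})$, and $\sigma v=O(s^{-1}\|v\|_2)$. So every quadratic term carries the factor $s^{-3}$. Where $r$ is large, we use \eqref{e:M}. There $a$ depends only on $Df$, and its quadratic terms carry the factor $\mu^2s^{-3}$. The only nonlinear part of $b$ is $-(n-2)/f$, which contributes the factor $\sigma^3\mu^2r^{-3}\leq C\mu^2s^{-3}$. This gives \eqref{e:quad}.
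\end{proof}

\subsection{The linearized equation}

Fix two points $y_1,y_2$ in the core of $S$ at which the horizontal parts of $\nu$ are linearly independent.

\begin{Pro}\label{p:linear}
Let $N$ be large and $|\xi|\leq\tau^{1/2}$. If $\|w\|_0<\infty$, then there is a unique pair $(v,\xi')$, with $\|v\|_2<\infty$ and $\xi'\in\RR^2$, so that
\begin{align}\label{e:linear}
 \cD v+\zeta_{\xi'}=w\,,\qquad v(y_1)=v(y_2)=0\,.
\end{align}
It satisfies $\|v\|_2+|\xi'|\leq C\,\|w\|_0$.
\end{Pro}

\begin{proof}
\emph{Step 1: A barrier on each wing.} Let $\cP$ and $J$ belong to the edge that the wing follows. We know that $J$ is comparable to $\mu$, that $\cP J=0$, and that $\cP1\geq\frac12$. So for a small constant $c_0>0$, the function $\omega=J-c_0$ is comparable to $\mu$ and satisfies $\cP\omega\leq-c_0/2$.

Let $d=\sigma s$, which is $|r-r_P|$ or $z_P-z$. By ellipticity, there is a small $d_0$ so that $\cP(1/d)\geq c\,d^{-3}$ for $d\leq d_0$. Let $\chi_0(d)$ be a cutoff that is $1$ for $d\leq d_0$ and $0$ for $d\geq2d_0$. Then $B=\omega-\chi_0\,\sigma/d$ satisfies
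\[
 \sigma^2\,\cP B\leq-c\,(\tau^2+s^{-3})\leq-c'\mu^2s^{-3}
\]
for $N$ large. For $s\geq\ell+2$, the operator $\cD-\sigma^2\cP$ has coefficients $O(\e^{-cs})$ in tower coordinates, and it vanishes for $s\geq2\tau^{-1/2}$. Hence there is an $\ell'$, independent of $N$, so that
\begin{align}\label{e:barrier}
 c\,\mu\leq B\leq C\mu\quad\text{and}\quad\cD B\leq-c\,\mu^2s^{-3}\qquad\text{for }s\geq\ell'\,.
\end{align}

\smallskip
\emph{Step 2: A supremum bound.} Let $\Sigma'$ be either $\Sigma^0$ or $\Sigma^0\cap\{r\leq R'\}$, where $R'$ is any number large enough that only the wings of type $2$ are cut. Suppose that \eqref{e:linear} holds on $\Sigma'$, that $v=O(\mu)$, and that $v=0$ on $\partial\Sigma'$. We claim that, for $N$ large,
\begin{align}\label{e:sup}
 \sup\,|v|/\mu+|\xi'|\leq C\,\|w\|_0\,.
\end{align}
By \eqref{e:barrier} and the maximum principle, with Lemma \ref{l:mp} on the noncompact wings,
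\begin{align}\label{e:tocore}
 \sup\,|v|/\mu\leq C\,\Big(\sup_{s\leq\ell'}|v|+|\xi'|+\|w\|_0\Big)\,.
\end{align}
If the claim fails, then there is a sequence of solutions with $N\to\infty$, $\|w\|_0\to0$ and $\sup|v|/\mu+|\xi'|=1$. By interior estimates, a subsequence converges locally in $C^2$ to a bounded even function $v$ on $S$ and a vector $\xi'$ with
\[
 \cD_0(v+\eta_{\xi'})=0\,,\qquad v(y_1)=v(y_2)=0\,.
\]
By \eqref{e:tocore}, $(v,\xi')\neq(0,0)$. By \eqref{e:D0}, $u=\langle\Xi,\nu\rangle\,(v+\eta_{\xi'})$ is a Jacobi field on $S$.

On a wing of type $i$, the function $\cD_0v$ decays exponentially. Interior estimates on disks of radius $s/2$ in the $(s,t)$-plane give $|\nabla v|\leq C/s$. The normal converges exponentially to $\bar\nu_i=(\nn_i-k_i\bb_i)/\sqrt{1+k_i^2}$. With $\dot k_i=Dk_i(P_0)\,\xi'$, the outward conormal derivative of $u$ therefore tends to $\dot k_i/(1+k_i^2)$. Apply Green's formula to $u$ and the vector-valued Jacobi field $\nu$ on $\{s\leq\bar s\}$, and let $\bar s\to\infty$. This gives
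\[
 0=\sum_im_i\,\frac{\dot k_i}{1+k_i^2}\;\bar\nu_i=D\bF(P_0)\,\xi'\,.
\]
Since the tripod is nondegenerate, $\xi'=0$. Now $u$ is bounded, so $u=\langle e,\nu\rangle$ with $e$ horizontal by Lemma \ref{l:kernel}. As $u$ vanishes at $y_1$ and $y_2$, we get $v=0$. This contradiction proves \eqref{e:sup}, and with it uniqueness.

\smallskip
\emph{Step 3: Existence.} When $\Sigma'$ is compact, the map $(v,\xi')\mapsto(\cD v+\zeta_{\xi'},\,v(y_1),\,v(y_2))$ on invariant functions with zero boundary values is Fredholm of index zero. It is injective by Step 2, and hence onto. Letting $R'\to\infty$ gives a solution on $\Sigma^0$ that satisfies \eqref{e:sup}.

\smallskip
\emph{Step 4: Derivatives.} Where $r$ is bounded, Schauder estimates on the rescaled balls give $|v|_2\leq C\|w\|_0$. For large $r$, we use the parabolic structure of the equation, as in \cite{KKM}. By Lemma \ref{l:ends},
\[
 \sigma^{-2}\,\cD=\cP=a\cdot D^2+b\cdot D+b_0-\tfrac12\,(x'\cdot D-1)\,,
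\]
where $a$ is uniformly elliptic, and $a$, $r\,b$ and $r^2b_0$ are bounded in the scaled H\"older norms. In the same norms, $r\,\cP v$ is bounded by $C\|w\|_0$. For $\mathsf t\in[-1,0)$ and $y$ in a fixed annulus $\{r_1<|y|<4r_1\}$ with $r_1$ large, set $V(y,\mathsf t)=\sqrt{-\mathsf t}\;v(y/\sqrt{-\mathsf t})$. Then $|V|\leq C\|w\|_0$ and
\[
 \partial_{\mathsf t}V=a\cdot D^2V+\frac b{\sqrt{-\mathsf t}}\cdot DV+\frac{b_0}{-\mathsf t}\,V-\frac{\cP v}{\sqrt{-\mathsf t}}\,,
\]
where the coefficients and $\cP v$ are evaluated at $y/\sqrt{-\mathsf t}$. The coefficients are bounded in $C^{0,1/2}$ in the variable $y$, uniformly in $\mathsf t$. The last term is bounded in the same sense by $C\|w\|_0$. Brandt's interior Schauder estimate, \cite{B}, requires H\"older continuity only in space. It bounds the $C^{2,1/2}$ norm of $V(\cdot,\mathsf t)$ on $\{2r_1\leq|y|\leq3r_1\}$ by $C\|w\|_0$, uniformly for $\mathsf t\in[-\frac12,0)$. Scaling back gives $|v|_2\leq C\mu\,\|w\|_0$.
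\end{proof}

\subsection{Proof of the gluing theorem}

\begin{proof}[Proof of Theorem \ref{t:glue}]
Fix a small $\delta>0$. Let $N$ be large and $|\xi|\leq\tau^{1/2}$. Given $v$ with $\|v\|_2\leq\delta$, solve \eqref{e:linear} with right side
\[
 w=\zeta_\xi-\cH(0)-\cR(v)\,.
\]
By Lemma \ref{l:errors} and Proposition \ref{p:linear}, this defines a contraction of the ball $\{\|v\|_2\leq\delta\}$. So there is a unique pair $(v,\xi')$ with $\|v\|_2\leq\delta$, $v(y_1)=v(y_2)=0$ and
\begin{align}\label{e:fixed}
 \cH(v)=\zeta_\xi-\zeta_{\xi'}\,.
\end{align}
It satisfies $\|v\|_2+|\xi'|\leq C\tau$.

For fixed $N$, the vector $\xi'$ depends continuously on $\xi$. Indeed, along a convergent sequence of $\xi$'s, the hypersurfaces $\Sigma^0$ converge, and a subsequence of the solutions converges locally in $C^2$. The limit solves \eqref{e:fixed} and has norm at most $C\tau\leq\delta$, so it is the unique solution. Since $C\tau\leq\tau^{1/2}$, Brouwer's theorem gives a $\xi$ with $\xi'=\xi$. For this $\xi$, we have $\cH(v)=0$ and $|\xi|\leq C\tau$. By elliptic regularity, $\Sigma_N=\Sigma^v$ is a smooth shrinker. It is complete and properly immersed, and its wings of type $i$ stay within distance $C\tau\mu$ of $\Gamma_i(P_0)$.

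It remains to show that $\Sigma_N$ is embedded. Over each bounded region of the $Y$-plane, $\Sigma_N$ converges in $C^2$, with multiplicity one, to the embedded surface $S$. So it is enough to separate the parts $\{s\geq\Lambda\}$ of the wings, for one large constant $\Lambda$.

The edges of the tripod meet only at the vertex, at nonzero angles, and only one of them is unbounded. So the point of one edge with parameter $s$ is at distance at least $c\,\tau s$ from the other edges. This separates wings of different types when $\Lambda$ and $N$ are large.

Two wings $j\neq j'$ of the same type are graphs over the same domain. Since $J\geq c\,\mu$, and $c_j\neq c_{j'}$ by Lemma \ref{l:offset}, we have $|F_j-F_{j'}|\geq c\,\mu$. For $s\geq\Lambda$, the wings differ from $F_j$ and $F_{j'}$ by at most $C\e^{-c\Lambda}+C\tau\mu$. They are therefore disjoint. Finally, $f\geq c\,\mu$ along each edge, so each wing generates an embedded hypersurface. This completes the proof.
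\end{proof}

\begin{thebibliography}{CCMS}

\bibitem[AL]{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening flow and homothetic solutions}, J. Differential Geom. 23 (1986), 175--196.

\bibitem[B]{B} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969), 254--262.

\bibitem[CT]{CT} H. Chen and M. Traizet, \emph{Gluing Karcher--Scherk saddle towers I: Triply periodic minimal surfaces}, arXiv:2103.15676.

\bibitem[CCMS]{CCMS} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \emph{Mean curvature flow with generic initial data}, arXiv:2003.14344.

\bibitem[CM1]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012), 755--833.

\bibitem[CM2]{CM2} T. H. Colding and W. P. Minicozzi II, \emph{A strong Frankel theorem for shrinkers}, arXiv:2306.08078.

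\bibitem[CR]{CR} C. Cos\'in and A. Ros, \emph{A Plateau problem at infinity for properly immersed minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 50 (2001), 847--879.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[F]{F} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.

\bibitem[I]{I} T. Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

\bibitem[IPR]{IPR} D. Impera, S. Pigola and M. Rimoldi, \emph{The Frankel property for self-shrinkers from the viewpoint of elliptic PDE's}, arXiv:1803.02332.

\bibitem[JS]{JS} H. Jenkins and J. Serrin, \emph{Variational problems of minimal surface type II}, Arch. Rational Mech. Anal. 21 (1966), 321--342.

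\bibitem[Ka]{Ka} N. Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. 47 (1997), 95--169.

\bibitem[KKM]{KKM} N. Kapouleas, S. J. Kleene and N. M. M{\o}ller, \emph{Mean curvature self-shrinkers of high genus: Non-compact examples}, arXiv:1106.5454.

\bibitem[K]{K} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. 62 (1988), 83--114.

\bibitem[NZ]{NZ} K. Naff and J. J. Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.

\bibitem[N]{N} X. H. Nguyen, \emph{Construction of complete embedded self-similar surfaces under mean curvature flow, Part III}, arXiv:1106.5272.

\bibitem[PT]{PT} J. P\'erez and M. Traizet, \emph{The classification of singly periodic minimal surfaces with genus zero and Scherk-type ends}, Trans. Amer. Math. Soc. 359 (2007), 965--990.

\bibitem[T]{T} M. Traizet, \emph{Construction de surfaces minimales en recollant des surfaces de Scherk}, Ann. Inst. Fourier 46 (1996), 1385--1442.

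\bibitem[V]{V} A. Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}, Dynamics Reported 2 (1989), 89--169.

\bibitem[WW]{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry--Emery Ricci tensor}, J. Differential Geom. 83 (2009), 377--405.

\bibitem[W]{W} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.

\end{thebibliography}

\end{document}
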